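\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}

\title{A Short Proof of the L\'evy-Khintchine Theorem\\
for $G$-L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hu and Peng that the generator
of a $G$-L\'evy process has a L\'evy-Khintchine representation, that the
associated equation has a unique viscosity solution, and that every
bounded family of triplets arises in this way. The generator is obtained
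from one telescoping inequality. Uniqueness and existence both come from
a least excessive majorant, without doubling of variables or Ishii's
lemma.
\end{abstract}

\noindent{\footnotesize\textbf{Keywords:} Sublinear expectation,
$G$-L\'evy process, L\'evy-Khintchine formula, excessive function, Nisio
semigroup, comparison theorem}

\section{Introduction}

A classical L\'evy process is described by one triplet, consisting of a
jump measure, a drift and a diffusion coefficient. Under a sublinear
expectation in the sense of Peng \cite{Peng}, a family of triplets is
needed. Hu and Peng \cite{HP} proved this for the class of $G$-L\'evy
processes. Their result has three parts. The generator of such a process
exists and is a supremum of classical generators over a bounded family of
triplets. The distributions of the process are given by the unique
viscosity solution of the corresponding integro-partial differential
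equation. Conversely, each bounded family comes from a $G$-L\'evy
process.

The proof in \cite{HP} uses the characterization of generalized
$G$-Brownian motion for the first part, a nonlocal version of Ishii's
lemma taken from \cite{JK} for the second, and Perron's method together
with a domination theorem for the third. Several steps have since been
treated differently. Neufeld and Nutz \cite{NN} constructed nonlinear
L\'evy processes from sets of semimartingale laws. Denk, Kupper and
Nendel \cite{DKN} constructed them by Nisio's optimization over time
partitions \cite{Nisio} (see also \cite{NR}), and refer to \cite{HP} for
uniqueness. K\"uhn \cite{Kuhn} derived the representation from the
Courr\`ege-von Waldenfels theorem, under the assumption that the
generator is already defined on $C_c^\infty$. It is natural to ask for
elementary arguments for the two remaining points, the existence of the
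generator and the uniqueness of the solution.

Our aim is to prove all three parts (Theorems \ref{th-LK},
\ref{th-unique} and \ref{th-exist}) from the Hahn-Banach theorem, the
Riesz representation theorem and It\^o's formula for classical L\'evy
processes. There are two observations. First, the function
$t\mapsto\E[f(X_t)]-f(0)$ is additive up to an error that can be
absorbed. This shows both that it is $O(t)$ and that it is differentiable
at $0$, and no theory of $G$-Brownian motion is needed. Second, the least
function that starts above $\varphi$ and is excessive for all the
classical semigroups of the family lies between every subsolution and
every supersolution. The same function constructs the process.

The ingredients have a history. Controlling a generator by finitely many
coordinate functions goes back to Hunt \cite{Hunt}. A telescoping
argument produces the generator of a nonlinear semigroup in \cite{AGLM},
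where the $O(t)$ bound is part of the axioms. Least excessive majorants
belong to classical potential theory, and the one used here is another
description of Nisio's envelope. For diffusions, uniqueness by comparison
with the value function is due to Lions \cite{Lions}; see \cite{PCP} for
recent results in this direction. Mollifying supersolutions of convex
equations is a device of Krylov \cite{Krylov}, also used in \cite{BJ}.
From \cite{HP} we keep three short arguments, which we write out: the
verification of the viscosity property, the reduction to linear
functionals, and the backward recursion on path space.

Sections 2 and 3 contain the notation and the definitions. In Section 4
we obtain the generator and the equation, and in Section 5 the
L\'evy-Khintchine formula. Section 6 constructs the processes. The
comparison theorem is proved in the Appendix.

\section{Basic settings}

We write $C_{Lip}(\R^d)$ and $C_{b.Lip}(\R^d)$ for the Lipschitz and the
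bounded Lipschitz functions, and $\mathbb{S}(d)$ for the symmetric
$d\times d$ matrices. The space $C_b^k$ consists of the functions with
bounded continuous derivatives of orders $0,\dots,k$. Its norm is
$\|f\|_k=\max_{j\le k}\sup_x|D^jf(x)|$, where $|D^jf(x)|$ is the operator
norm. In particular,
\begin{equation}\label{shift}
\|f(x+\cdot)-f\|_2\le\|f\|_3\,|x|.
\end{equation}

\subsection{Sublinear expectation}

Let $\mathcal{H}$ be a linear space of real functions on a set $\Omega$,
stable under composition with Lipschitz functions of finitely many
variables. A \emph{sublinear expectation} is a map $\E:\mathcal{H}\to\R$
that is monotone, sub-additive and positively homogeneous, and preserves
constants. These properties give $\E[\xi+c]=\E[\xi]+c$ for $c\in\R$, and
\begin{equation}\label{diff}
|\E[\xi]-\E[\eta]|\le\E[\xi-\eta]\vee\E[\eta-\xi]\le\E[|\xi-\eta|].
\end{equation}
The \emph{distribution} of $X\in\mathcal{H}^d$ is the sublinear
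expectation $\varphi\mapsto\E[\varphi(X)]$ on $C_{Lip}(\R^d)$. A vector
$Y$ is \emph{independent from} $X$ if
$\E[\varphi(X,Y)]=\E[\E[\varphi(x,Y)]_{x=X}]$ for all Lipschitz
$\varphi$.

Let $\F$ be a sublinear expectation on $C_{Lip}(\R^d)$ and put
$T\varphi(x)=\F[\varphi(x+\cdot)]$. If $\varphi$ has Lipschitz constant
$\ell$, then (\ref{diff}) gives
\begin{equation}\label{lip}
|T\varphi(x)-T\varphi(y)|\le\ell|x-y|,\qquad
|T\varphi(x)-\varphi(x)|\le\ell\,\F[|\cdot|].
\end{equation}

Since $|X|^p$ need not belong to $\mathcal{H}$ for $p>1$, we set
\[
\E_*[|X|^p]=\sup\{\E[\varphi(X)]:\varphi\in C_{Lip}(\R^d),\
\varphi\le|\cdot|^p\}.
\]
This is at most $\E[|X|^p]$ whenever the latter is defined.

\subsection{Classical L\'evy processes}

A \emph{triplet} $\theta=(v,q,Q)$ consists of a Borel measure $v$ on
$\R^d\setminus\{0\}$, a vector $q\in\R^d$ and a matrix
$Q\in\R^{d\times d}$. We consider nonempty families $\U$ of triplets with
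\begin{equation}\label{bound}
K:=\sup_{(v,q,Q)\in\U}\Big\{\int|z|\,v(dz)+|q|+\tr[QQ^T]\Big\}<\infty.
\end{equation}
For $\theta\in\U$ we define
\[
L_\theta f(x)=\int(f(x+z)-f(x))\,v(dz)+\langle Df(x),q\rangle
+\frac12\tr[D^2f(x)QQ^T],
\]
so that
\begin{equation}\label{Lbound}
|L_\theta f|\le K\,(\sup|Df|\vee\sup|D^2f|).
\end{equation}

On a probability space let $Y_t^\theta=qt+QW_t+Z_t$, where $W$ is a
Brownian motion and $Z_t$ is the sum of the points up to time $t$ of an
independent Poisson point process with intensity $v$. Then
$E|Z_t|\le Kt$, and $P_t^\theta f(x)=E[f(x+Y_t^\theta)]$ is a linear
semigroup. We write $w_t=w(t,\cdot)$. It\^o's formula (see
\cite[Chapter 4]{App}) says that if $w$ is $C^{1,2}$ and
$\int|w(t,x+z)-w(t,x)|\,v(dz)$ is locally bounded, then
\[
w(t-s,x+Y_s^\theta)+\int_0^s(\partial_tw-L_\theta w)(t-r,x+Y_r^\theta)\,dr,
\qquad 0\le s\le t,
\]
is a local martingale. We use two standard consequences.

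\begin{description}
\item[(P1)] For $f\in C_b^3$ we have
$P_t^\theta f-f=\int_0^tP_s^\theta L_\theta f\,ds$, and
$(P_t^\theta f-f)/t\to L_\theta f$ as $t\downarrow0$. Since $L_\theta$
preserves $C_b^\infty$ and commutes with $P_t^\theta$, for
$f\in C_b^\infty$ the function $\psi(t,x)=P_t^\theta f(x)$ is a
$C_b^\infty$ solution of $\partial_t\psi=L_\theta\psi$.

\item[(P2)] If $w$ is as above, is bounded below on bounded time
intervals and satisfies $\partial_tw\ge L_\theta w$, then
$P_s^\theta w_t\le w_{t+s}$ for all $s,t\ge0$, by Fatou's lemma.
\end{description}

\section{$G$-L\'evy processes}

\begin{definition}
A c\`adl\`ag process $(X_t)_{t\ge0}$ with $X_t\in\mathcal{H}^d$ and
$X_0=0$ is a L\'evy process if each increment $X_{t+s}-X_t$ has the
distribution of $X_s$ and is independent from $(X_{t_1},\dots,X_{t_n})$
whenever $t_1,\dots,t_n\le t$.

It is a $G$-L\'evy process if moreover $X_t=X_t^c+X_t^d$, where
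$(X^c,X^d)$ is a $2d$-dimensional L\'evy process and, for some constant
$C$,
\begin{equation}\label{moments}
\E_*[|X_t^c|^3]=o(t)\ \text{ as }t\downarrow0,\qquad
\E[|X_t^d|]\le Ct\ \text{ for }t\ge0.
\end{equation}
\end{definition}

All our statements concern distributions. As in \cite{HP}, we therefore
allow the decomposition to hold for a copy of $X$ on another space.

For a L\'evy process we put
\[
T_t\varphi(x)=\E[\varphi(x+X_t)],\qquad m(t)=\sup_{s\le t}\E[|X_s|].
\]
The conditions on the increments give $T_{t+s}=T_tT_s$ on
$C_{Lip}(\R^d)$ and $m(t+s)\le m(t)+m(s)$. For a $G$-L\'evy process, the
inequality $\varepsilon^2(|x|-\varepsilon)\le|x|^3$ yields
$\E[|X_t|]\le\varepsilon+\varepsilon^{-2}\E_*[|X_t^c|^3]+Ct$ for every
$\varepsilon>0$. Hence $m$ is finite and
\begin{equation}\label{cont}
\lim_{t\downarrow0}m(t)=0.
\end{equation}

\section{Characterization of $G$-L\'evy processes}

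Throughout this section $X$ is a L\'evy process satisfying (\ref{cont}).
The decomposition plays no role here. We show that the generator
\begin{equation}\label{gen}
G_X[f]=\lim_{t\downarrow0}\E[f(X_t)]\,t^{-1},\qquad
f\in\mathcal{D}:=\{f\in C_b^3(\R^d):f(0)=0\},
\end{equation}
exists, and that $u(t,x)=T_t\varphi(x)$ solves
\begin{equation}\label{eq-G}
\partial_tu(t,x)-G_X[u(t,x+\cdot)-u(t,x)]=0,\qquad u(0,\cdot)=\varphi.
\end{equation}
For $f\in C_b^2(\R^d)$ we set
\[
g_f(t)=\E[f(X_t)]-f(0),\qquad N(t)=\sup_{\|f\|_2\le1}|g_f(t)|.
\]
The map $f\mapsto g_f(t)$ is sublinear and $|g_f(t)|\le\|f\|_1m(t)$. In
particular $N(t)$ is finite.

\begin{lemma}
For $f\in C_b^3(\R^d)$, $r,s\ge0$ and $n\in\mathbb{N}$,
\begin{equation}\label{key}
|g_f(r+ns)-g_f(r)-ng_f(s)|\le\|f\|_3\,m(r+ns)\,nN(s).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{diff}) and (\ref{shift}),
\[
|T_sf(x)-f(x)-g_f(s)|=|g_{f(x+\cdot)}(s)-g_f(s)|\le N(s)\|f\|_3\,|x|.
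\]
We substitute $x=X_t$. Since $\E[T_sf(X_t)]=\E[f(X_{t+s})]$, another use
of (\ref{diff}) gives
\[
|g_f(t+s)-g_f(t)-g_f(s)|\le N(s)\|f\|_3\,m(t).
\]
Now sum over $t=r,r+s,\dots,r+(n-1)s$.
\end{proof}

\begin{lemma}\label{le-gen}
The limit (\ref{gen}) exists, and $|G_X[f]|\le C_0\|f\|_2$ with $C_0$
independent of $f$.
\end{lemma}

\begin{proof}
Let $\Gamma=\{h_0,\pm h_1,\dots,\pm h_d\}\subset\mathcal{D}$, where
\[
h_0(z)=\frac{|z|^2}{1+|z|^2},\qquad h_j(z)=\frac{z_j}{1+|z|^2}.
\]
If $\|f\|_2\le1$, Taylor's formula gives
$(1+|z|^2)(f(z)-f(0))\le\langle Df(0),z\rangle+3|z|^2$, that is,
$f-f(0)\le\sum_{j=1}^d\partial_jf(0)h_j+3h_0$. Applying this to $\pm f$
and using $-g_f\le g_{-f}$, we get $N(s)\le3\sum_{h\in\Gamma}|g_h(s)|$.
Thus (\ref{key}) with $r=0$ implies
\[
nN(s)\le c\,m(ns)\,(1+nN(s)),\qquad c:=3\sum_{h\in\Gamma}\|h\|_3.
\]
Choose $\tau>0$ with $c\,m(\tau)\le1/2$. Then $nN(s)\le1$ whenever
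$ns\le\tau$, and the choice $n=\lfloor\tau/s\rfloor$ gives
\[
N(s)\le C_0s\quad\text{for }0<s\le\tau,\qquad C_0:=2/\tau.
\]

Let $f\in\mathcal{D}$. By this bound, $g_f(s)/s$ converges along some
sequence $s\downarrow0$ to a number $a$ with $|a|\le C_0\|f\|_2$. Fix
$t>0$ and write $t=r+ns$ with $0\le r<s$. Along the sequence we have
$g_f(r)\to0$, $ng_f(s)\to ta$ and $nN(s)\le C_0t$. So (\ref{key}) becomes
\[
|g_f(t)/t-a|\le C_0\|f\|_3\,m(t).
\]
The right side tends to $0$ as $t\downarrow0$.
\end{proof}

\begin{remark}
Lemma \ref{le-gen} shows that the assumption on the domain of the
generator in the representation theorem of \cite{Kuhn} holds for every
L\'evy process satisfying (\ref{cont}), including those with jumps of
infinite variation.
\end{remark}

We use the same notion of solution as \cite{HP}. The test functions are
of class $C_b^{2,3}$, with two bounded continuous derivatives in $t$ and
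three in $x$.

\begin{definition}\label{de-visc}
A bounded upper semicontinuous function $u$ on $[0,\infty)\times\R^d$ is
a viscosity subsolution of (\ref{eq-G}) if $u_0\le\varphi$ and
\[
\partial_t\psi(t,x)\le G_X[\psi(t,x+\cdot)-\psi(t,x)]
\]
whenever $\psi\in C_b^{2,3}$, $\psi\ge u$, $t>0$ and $\psi(t,x)=u(t,x)$.
Supersolutions are bounded and lower semicontinuous, and are defined by
reversing the inequalities that involve $u$ or $\psi$. A viscosity
solution is both a subsolution and a supersolution.
\end{definition}

\begin{theorem}\label{th-visc}
For $\varphi\in C_{b.Lip}(\R^d)$, the function $u(t,x)=T_t\varphi(x)$ is
a viscosity solution of (\ref{eq-G}).
\end{theorem}

\begin{proof}
The function $u$ is bounded, and it is continuous by (\ref{lip}),
(\ref{cont}) and the semigroup property. Fix $t>0$, $x$ and
$\psi\in C_b^{2,3}$. As $\partial_t\psi$ is bounded and continuous, for
each $\varepsilon>0$ there is $M$ such that
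\[
|\psi(t-s,x+z)-\psi(t,x+z)+s\,\partial_t\psi(t,x)|
\le s\,(\varepsilon+M(s+|z|))
\]
for all $0<s<t$ and $z\in\R^d$. Taking $z=X_s$, we obtain
\[
\lim_{s\downarrow0}\frac{T_s\psi_{t-s}(x)-\psi(t,x)}{s}
=G_X[\psi(t,x+\cdot)-\psi(t,x)]-\partial_t\psi(t,x).
\]
Suppose $\psi(t,x)=u(t,x)$. Since $T_su_{t-s}=u_t$, the quotient is
nonnegative if $\psi\ge u$ and nonpositive if $\psi\le u$.
\end{proof}

\section{L\'evy-Khintchine representation of $G_X$}

Now let $X$ be a $G$-L\'evy process. The functional $G_X$ is monotone and
sublinear on $\mathcal{D}$. By the Hahn-Banach theorem it is the
pointwise maximum of the linear functionals below it, so it is enough to
identify these.

\begin{lemma}
For each linear functional $\Lambda\le G_X$ on $\mathcal{D}$ there is a
triplet $\theta=(v,q,Q)$ such that $\Lambda f=L_\theta f(0)$ for all
$f\in\mathcal{D}$, and
\[
\int|z|\,v(dz)\le2C,\qquad \max_j|q_j|\vee\tr[QQ^T]\le C_1,
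\]
where $C_1$ does not depend on $\Lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal{D}_0=\{f\in\mathcal{D}:Df(0)=0,\ D^2f(0)=0\}$. For
$f\in\mathcal{D}_0$ we have $|f(z)|\le\|f\|_3|z|^3/6$. Hence
$\bar f(z):=f(z)/|z|$ lies in the space $\mathcal{C}$ of continuous
functions on $\R^d\setminus\{0\}$ vanishing at $0$ and at infinity.
Distinguishing the cases $|x|\le|y|$ and $|x|>|y|$, we see that
\[
f(x+y)\le2|y|\sup\bar f^{+}+2\|f\|_3\,(|x|^3\wedge1).
\]
With $(x,y)=(X_t^c,X_t^d)$, condition (\ref{moments}) gives
\[
\Lambda f\le G_X[f]\le2C\sup\bar f^{+}.
\]
By the Hahn-Banach theorem, $\bar f\mapsto\Lambda f$ extends to a linear
functional on $\mathcal{C}$ dominated by $\phi\mapsto2C\sup\phi^+$. The
extension is positive and has norm at most $2C$. By the Riesz theorem it
is given by a measure $\mu$ of mass at most $2C$. We set
$v(dz)=|z|^{-1}\mu(dz)$.

The linear functional $Rf=\Lambda f-\int f\,dv$ is defined on all of
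$\mathcal{D}$, satisfies $|Rf|\le(C_0+2C)\|f\|_2$, and vanishes on
$\mathcal{D}_0$. So it depends only on $Df(0)$ and $D^2f(0)$:
\[
Rf=\langle Df(0),q\rangle+\frac12\tr[D^2f(0)A]
\quad\text{for some }q\in\R^d,\ A\in\mathbb{S}(d).
\]
The identities $q_j=Rh_j$ and $\tr A=Rh_0$ give the constant $C_1$.

Finally, for $\xi\in\R^d$ and $r>0$ let
$f_r(z)=r^2(1-\cos(\langle\xi,z\rangle/r))$. Then
$0\le f_r(z)\le r|\xi||z|$, and therefore
\[
0\le-G_X[-f_r]\le\Lambda f_r\le\frac12\langle A\xi,\xi\rangle+2Cr|\xi|.
\]
Letting $r\downarrow0$ shows that $A\ge0$, and we take $Q=A^{1/2}$.
\end{proof}

Collecting the triplets of all such $\Lambda$, we have proved the
L\'evy-Khintchine formula.

\begin{theorem}\label{th-LK}
For every $d$-dimensional $G$-L\'evy process $X$ there is a family $\U$
satisfying (\ref{bound}) such that, for all $f\in C_b^3(\R^d)$ with
$f(0)=0$, the limit (\ref{gen}) exists and
\begin{equation}\label{LK}
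G_X[f]=\sup_{(v,q,Q)\in\U}\Big\{\int f(z)\,v(dz)+\langle Df(0),q\rangle
+\frac12\tr[D^2f(0)QQ^T]\Big\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th-unique}
Let $X$ be a $G$-L\'evy process and let $\U$ be any family satisfying
(\ref{bound}) and (\ref{LK}). For $\varphi\in C_{b.Lip}(\R^d)$, the
function $u(t,x)=\E[\varphi(x+X_t)]$ is the unique viscosity solution of
\begin{equation}\label{eq-U}
\partial_tu-\sup_{\theta\in\U}L_\theta u=0,\qquad u(0,\cdot)=\varphi.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{LK}), this is equation (\ref{eq-G}), so $u$ is a solution by
Theorem \ref{th-visc}. Uniqueness follows from Theorem \ref{th-comp} in
the Appendix.
\end{proof}

\section{Existence of $G$-L\'evy processes}

From now on $\U$ is an arbitrary nonempty family satisfying
(\ref{bound}), and no process is given in advance.

\begin{definition}
A function $w:[0,\infty)\times\R^d\to\R$ is excessive if each $w_t$ is
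Borel and has a Lipschitz minorant, and
\[
P_s^\theta w_t\le w_{t+s}\qquad\text{for all }\theta\in\U,\ s,t\ge0.
\]
For $\varphi\in C_{Lip}(\R^d)$ we define
\[
S_t\varphi(x)=\inf\{w(t,x):w\text{ is excessive},\ w_0\ge\varphi\},
\qquad\F_t[\varphi]=S_t\varphi(0).
\]
\end{definition}

For $0<\varepsilon\le1$ let
$k_\varepsilon(x)=(\varepsilon^2+|x|^2)^{1/2}$. Then
$L_\theta k_\varepsilon\le K/\varepsilon$ by (\ref{Lbound}), so
$k_\varepsilon(x)+Kt/\varepsilon$ is excessive by (P2).

\begin{lemma}\label{le-S}
The following properties hold.
\begin{description}
\item[(1)] $\F_t$ is a sublinear expectation on $C_{Lip}(\R^d)$,
$S_t\varphi(x)=\F_t[\varphi(x+\cdot)]$, $S_0\varphi=\varphi$, and
$\F_t[|\cdot|]\to0$ as $t\downarrow0$.
\item[(2)] $(t,x)\mapsto S_t\varphi(x)$ is excessive and uniformly
continuous, and $S_{t+s}=S_sS_t$.
\item[(3)] $\lim_{t\downarrow0}\F_t[f]/t=\sup_{\theta\in\U}L_\theta f(0)$
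for $f\in\mathcal{D}$.
\end{description}
\end{lemma}

\begin{proof}
(1) If $\varphi$ has Lipschitz constant $\ell$, the definition gives
\begin{equation}\label{squeeze}
P_t^\theta\varphi\le S_t\varphi
\le\varphi(0)+\ell\,(k_\varepsilon+Kt/\varepsilon).
\end{equation}
So $S_t$ is finite and preserves constants, and it is clearly monotone.
The excessive functions form a convex cone that is invariant under
translations in $x$. Hence $S_t$ is sublinear and commutes with
translations. By (\ref{squeeze}),
$\F_t[|\cdot|]\le\varepsilon+Kt/\varepsilon$. Together with (\ref{lip}),
this proves the last two claims.

(2) The function $S_t\varphi$ is Lipschitz by (\ref{lip}). For each
excessive $w$ with $w_0\ge\varphi$ we have
$P_s^\theta S_t\varphi\le P_s^\theta w_t\le w_{t+s}$. Taking the infimum
over $w$ shows that $(S_t\varphi)_{t\ge0}$ is excessive.

Fix $t$. The function $(S_{t+r}\varphi)_{r\ge0}$ is excessive and starts
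from $S_t\varphi$, so $S_sS_t\varphi\le S_{t+s}\varphi$. For the converse
let $w_r=S_r\varphi$ for $r\le t$ and $w_r=S_{r-t}S_t\varphi$ for
$r\ge t$. The inequality $P_{r'-r}^\theta w_r\le w_{r'}$ holds when
$r\le r'$ lie on the same side of $t$. For $r<t<r'$ it follows from
$P_{r'-r}^\theta=P_{r'-t}^\theta P_{t-r}^\theta$. Thus $w$ is excessive
and $S_{t+s}\varphi\le S_sS_t\varphi$. Uniform continuity now follows
from (1) and (\ref{lip}).

(3) Let $a=\sup_\theta L_\theta f(0)$. By (\ref{squeeze}) and (P1), the
lower limit is at least $a$. Put $b=K\|f\|_3$. By (\ref{shift}) and
(\ref{Lbound}), $L_\theta f\le a+bk_\varepsilon$ for all $\theta$.
Therefore
\[
w_t=f+t(a+bk_\varepsilon)+\frac{bKt^2}{2\varepsilon}
\]
satisfies $\partial_tw\ge L_\theta w$, and is excessive by (P2). Hence
$\F_t[f]\le w(t,0)$, and the upper limit is at most $a+b\varepsilon$ for
every $\varepsilon\in(0,1]$.
\end{proof}

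Let $\Omega$ be the set of c\`adl\`ag paths in $\R^d$ starting at $0$,
and let $B$ be the canonical process. Let $\mathcal{H}$ consist of the
variables
\[
\xi=\phi(B_{t_1}-B_{t_0},\dots,B_{t_n}-B_{t_{n-1}}),\qquad
0=t_0<\dots<t_n,\quad\phi\in C_{Lip}(\R^{dn}).
\]
We define $\E[\xi]=\phi_0$ by the recursion
\[
\phi_n=\phi,\qquad\phi_{j-1}(z_1,\dots,z_{j-1})
=\F_{t_j-t_{j-1}}[\phi_j(z_1,\dots,z_{j-1},\cdot)].
\]
Each $\phi_j$ is Lipschitz by (\ref{diff}). For a given grid, $\xi$
determines $\phi$. Appending a time after $t_n$ does not change $\phi_0$,
because constants are preserved. Inserting a time replaces one variable
by a sum of two, which does not change $\phi_0$ because
$\F_s[S_t\varphi]=\F_{s+t}[\varphi]$. Passing to common grids, we see
that $\E$ is well defined and is a sublinear expectation.

On a grid that ends with $t,t+s$, the first step of the recursion shows
that $B_{t+s}-B_t$ has distribution $\F_s$ and is independent from the
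earlier values of $B$. Thus $B$ is a L\'evy process.

\begin{theorem}\label{th-exist}
For every nonempty $\U$ satisfying (\ref{bound}), the process $B$ is a
$G$-L\'evy process whose generator is given by (\ref{LK}).
\end{theorem}

\begin{proof}
The generator is given by Lemma \ref{le-S}(3), so it remains to find the
decomposition. Let $\tilde\U$ be the family of triplets of the
$2d$-dimensional processes $(qt+QW_t,Z_t)$, $\theta\in\U$. It satisfies
(\ref{bound}) with the same $K$. The construction above yields a
semigroup $\tilde S$ and a canonical L\'evy process $(X^c,X^d)$.

A function of the form $w(t,x+y)$ is excessive for $\tilde\U$ if and only
if $w$ is excessive for $\U$. For $\tilde\varphi(x,y)=\varphi(x+y)$, the
function $\tilde S_t\tilde\varphi$ has this form, since $\tilde S_t$
commutes with translation by $(z,-z)$. Minimality of the two majorants
gives $\tilde S_t\tilde\varphi(x,y)=S_t\varphi(x+y)$. Hence the L\'evy
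process $X^c+X^d$ is a copy of $B$.

Since $E|Z_s|\le Ks$, the function $|y|+Kt$ is excessive for $\tilde\U$.
Thus $\E[|X_t^d|]\le Kt$. Next let $\rho=|x|^2+4Kt$ and
$w=e^{4Kt}\rho^2$. This function does not depend on $y$, so it has no
jump term, and for $\theta\in\tilde\U$,
\[
e^{-4Kt}L_\theta w\le4K\rho|x|+6K\rho\le2K\rho^2+8K\rho
\le e^{-4Kt}\partial_tw.
\]
By (P2), $w$ is excessive, whence
\begin{equation}\label{fourth}
\E_*[|X_t^c|^4]\le w(t,0)=16K^2t^2e^{4Kt}.
\end{equation}
As $|x|^3\le t^{3/2}+t^{-1/2}|x|^4$, we get $\E_*[|X_t^c|^3]=O(t^{3/2})$.
This proves (\ref{moments}).
\end{proof}

\begin{remark}
Nothing is lost here by using $\E_*$. For $n'>n$ we have
$0\le(|x|\wedge n')^3-(|x|\wedge n)^3\le|x|^4/n$. By (\ref{fourth}), the
truncations of $|X_t^c|^3$ are Cauchy for the norm $\E[|\cdot|]$. So
$|X_t^c|^3$ belongs to the completion of $\mathcal{H}$, and its
expectation there is $O(t^{3/2})$.
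\end{remark}

\begin{example}
Let $d=1$ and $\U=\{(n^{-1}\delta_n,0,0):n\ge1\}$. For $n>M>0$,
(\ref{squeeze}) gives $\E[(B_t-M)^+]\ge(n-M)(1-e^{-t/n})$, and the right
side tends to $t$ as $n\to\infty$. So for $t>0$ the variable $B_t$ is not
a limit of bounded variables in the norm $\E[|\cdot|]$. This is why we
admit unbounded $\phi$ from the start, instead of completing the space of
bounded cylinder functions as in \cite{HP}.
\end{example}

\section{Appendix}

We prove the comparison theorem for (\ref{eq-U}), where $\U$ is any
nonempty family satisfying (\ref{bound}). Subsolutions and supersolutions
are those of Definition \ref{de-visc}, with
$\sup_\theta L_\theta\psi(t,x)$ on the right side. From the preceding
sections we need only Section 2 and Lemma \ref{le-S}(1)--(2). We begin
with the case in which one of the two functions is smooth.

\begin{lemma}\label{le-smooth}
Let $u$ be a subsolution of (\ref{eq-U}) and let $t_0\ge0$. Suppose that
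$\psi\in C_b^\infty([t_0,\infty)\times\R^d)$ satisfies
$\partial_t\psi\ge L_\theta\psi$ for all $\theta\in\U$, and that
$u_{t_0}\le\psi_{t_0}$. Then $u_t\le\psi_t$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
Suppose that $M:=\sup_{t\ge t_0,\,x}(u-\psi)>0$, and put
\[
b(t,x)=k_1(x)+(K+1)t,\qquad p=M(1-e^{-\varepsilon b})\in C_b^\infty.
\]
Since $p$ is an increasing concave function of $b$,
\begin{equation}\label{strict}
\sup_\theta L_\theta p
\le M\varepsilon e^{-\varepsilon b}\sup_\theta L_\theta k_1
\le M\varepsilon e^{-\varepsilon b}K<\partial_tp.
\end{equation}
For small $\varepsilon>0$ the upper semicontinuous function $u-\psi-p$ is
positive somewhere. It is negative at $t=t_0$, and it is at most
$Me^{-\varepsilon b}$, which vanishes at infinity. So it attains its
maximum $\gamma$ at a point $(\bar t,\bar x)$ with $\bar t>t_0$.

Take a smooth $\chi(t)\in[0,1]$ that has compact support in
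$(t_0,\infty)$ and equals $1$ near $\bar t$. Then
$\chi\,(\psi+p+\gamma)+(1-\chi)\sup u$ is a test function touching $u$
from above at $(\bar t,\bar x)$. At this point
\[
\partial_t\psi+\partial_tp\le\sup_\theta L_\theta(\psi+p)
\le\partial_t\psi+\sup_\theta L_\theta p,
\]
contrary to (\ref{strict}).
\end{proof}

\begin{theorem}\label{th-comp}
(Comparison theorem) Let $\varphi\in C_{b.Lip}(\R^d)$. If $u$ is a
subsolution and $w$ is a supersolution of (\ref{eq-U}), then
\[
u_t\le S_t\varphi\le w_t\qquad\text{for all }t\ge0.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{le-S}, $U(t,x)=S_t\varphi(x)$ is bounded, uniformly
continuous and excessive. Let $\eta$ be a smooth probability density with
compact support in $(0,\infty)\times\R^d$, and set
\[
\psi(t,x)=\int U(t+r,x+y)\,\eta(r,y)\,dr\,dy.
\]
Then $\psi\in C_b^\infty([0,\infty)\times\R^d)$. Given $\varepsilon>0$,
we have $|\psi-U|\le\varepsilon$ if the support of $\eta$ is close enough
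to the origin. By Fubini's theorem, $P_s^\theta\psi_t\le\psi_{t+s}$.
Differentiating at $s=0$ gives $L_\theta\psi\le\partial_t\psi$ for all
$\theta$. Lemma \ref{le-smooth} now yields
$u\le\psi+\varepsilon\le U+2\varepsilon$, which proves the first
inequality.

For the second inequality it suffices to show that $w$ is excessive. Fix
$\theta\in\U$ and $t_0\ge0$. The function $w$ is also a supersolution for
the one-point family $\{\theta\}$. That equation is linear, so $-w$ is a
subsolution of it, with initial datum $-\varphi$. Let
$f\in C_b^\infty(\R^d)$ with $f\le w_{t_0}$. By (P1), Lemma
\ref{le-smooth} applies to the family $\{\theta\}$, the subsolution $-w$
and $\psi_t=-P_{t-t_0}^\theta f$. It gives
\[
P_s^\theta f\le w_{t_0+s}\qquad\text{for }s\ge0.
\]
Being bounded and lower semicontinuous, $w_{t_0}$ is a bounded pointwise
limit of such functions $f$: mollify $\inf_y\{w_{t_0}(y)+n|x-y|\}$ over a
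ball of radius $n^{-2}$ and subtract $1/n$. By dominated convergence,
$P_s^\theta w_{t_0}\le w_{t_0+s}$.
\end{proof}

\begin{remark}
The proof uses that the operator in (\ref{eq-U}) is a supremum of
translation invariant linear operators. By Theorem \ref{th-LK}, this
covers every $G$-L\'evy process. The auxiliary domination theorem in the
appendix of \cite{HP} is stated for more general nonlinearities. We
neither use it nor reprove it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGLM} L. Alvarez, F. Guichard, P.-L. Lions and J.-M. Morel,
Axioms and fundamental equations of image processing, Arch. Rational
Mech. Anal. 123 (1993), 199--257.

\bibitem{App} D. Applebaum, L\'evy Processes and Stochastic Calculus, 2nd
ed., Cambridge University Press, 2009.

\bibitem{BJ} G. Barles and E. R. Jakobsen, On the convergence rate of
approximation schemes for Hamilton-Jacobi-Bellman equations, M2AN Math.
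Model. Numer. Anal. 36 (2002), 33--54.

\bibitem{DKN} R. Denk, M. Kupper and M. Nendel, A semigroup approach to
nonlinear L\'evy processes, Stochastic Process. Appl. 130 (2020),
1616--1642; arXiv:1710.08130.

\bibitem{HP} M. Hu and S. Peng, $G$-L\'evy processes under sublinear
expectations, arXiv:0911.3533 (2009).

\bibitem{Hunt} G. A. Hunt, Semi-groups of measures on Lie groups, Trans.
Amer. Math. Soc. 81 (1956), 264--293.

\bibitem{JK} E. R. Jakobsen and K. H. Karlsen, A ``maximum principle for
semicontinuous functions'' applicable to integro-partial differential
equations, NoDEA 13 (2006), 137--165.

\bibitem{Krylov} N. V. Krylov, On the rate of convergence of
finite-difference approximations for Bellman's equations with variable
coefficients, Probab. Theory Related Fields 117 (2000), 1--16.

\bibitem{Kuhn} F. K\"uhn, On infinitesimal generators of sublinear Markov
semigroups, Osaka J. Math. 58 (2021), 487--508; arXiv:1909.08324.

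\bibitem{Lions} P.-L. Lions, Optimal control of diffusion processes and
Hamilton-Jacobi-Bellman equations, Part 2: Viscosity solutions and
uniqueness, Comm. Partial Differential Equations 8 (1983), 1229--1276.

\bibitem{NR} M. Nendel and M. R\"ockner, Upper envelopes of families of
Feller semigroups and viscosity solutions to a class of nonlinear Cauchy
problems, arXiv:1906.04430 (2019).

\bibitem{NN} A. Neufeld and M. Nutz, Nonlinear L\'evy processes and their
characteristics, Trans. Amer. Math. Soc. 369 (2017), 69--95.

\bibitem{Nisio} M. Nisio, On a non-linear semi-group attached to
stochastic optimal control, Publ. Res. Inst. Math. Sci. 12 (1976),
513--537.

\bibitem{PCP} J. Park, D. Criens and H. Park, Sublinear Markov semigroups
beyond uniqueness, arXiv:2609.37881 (2026).

\bibitem{Peng} S. Peng, Nonlinear Expectations and Stochastic Calculus
under Uncertainty, Springer, 2019.

\end{thebibliography}
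\end{document}
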